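\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[Pointed spin curves of genus $4$]{The moduli space of genus $4$ even spin curves with at most six marked points is rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mQ}{{\mathbb Q}}
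\newcommand{\mR}{{\mathbb R}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tp}{{\mathsf T}}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Using a Lagrangian Grassmannian, we show that the moduli space of even spin curves of genus $4$ with $n$ marked points is rational over $\mQ$ for $0\leq n\leq 6$. This range is optimal. We also prove rationality for curves of any bidegree $(a,b)$, $a,b\geq 3$, on a quadric surface with an ineffective theta characteristic and $1\leq n\leq a+b$ marked points.
\end{abstract}

\maketitle

\section{Introduction}

Our parameter spaces and the maps between them are defined over $\mQ$. A point means a complex point, and \emph{rational} means rational over $\mQ$.

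A \emph{theta characteristic} on a smooth projective curve $C$ is a line bundle $\theta$ with $\theta^{2}\simeq\omega_C$. It is \emph{even} if $h^0(\theta)$ is even and \emph{ineffective} if $h^0(\theta)=0$. We write $\sS^+_{g,n}$ for the coarse moduli space of curves of genus $g$ with an even theta characteristic and $n$ ordered points, and $\sS_g^+:=\sS^+_{g,0}$. It is irreducible of dimension $3g-3+n$, and $\theta$ is ineffective at its general point.

Over $\mC$, the rationality of $\sS_3^+$ follows from \cite{DK} and \cite{Kat}, and that of $\sS_4^+$ is the main theorem of Takagi and Zucconi \cite{TZ}. Cottone and Russo \cite{CR} recently showed that $\sS_4^+$ is unirational over $\mQ$. With marked points, rationality is known for ineffective spin hyperelliptic curves with one or two points (\cite{TZh}, \cite{Zu}), and $\sS^+_{5,1}$ is unirational \cite{CaRo}. Farkas and Verra \cite{FV} proved that $\sS^+_{4,n}$ is of general type for $n\geq 9$, and that its odd counterpart is unirational for $n\leq 10$.

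We settle the rationality problem for even spin curves of genus $4$ with any number of marked points.

\begin{thm}\label{main}
$\sS^+_{4,n}$ is birational over $\mQ$ to $\mP^{9+n}$ for $0\leq n\leq 6$. It is not uniruled for $n\geq 7$.
\end{thm}

A general curve of genus $4$ has bidegree $(3,3)$ on $Q=\mP^1\times\mP^1$, and our argument for pointed curves works in every bidegree. Consider the tuples $(C,\theta,p_1,\dots,p_n)$, where $C\subset Q$ is a smooth curve of bidegree $(a,b)$, $\theta$ is an ineffective theta characteristic and $p_i\in C$. Let $\sS_{a,b;n}$ be the birational quotient of the variety of such tuples by the automorphisms of $Q$ preserving the bidegree. Thus $\sS_{3,3;n}$ is birational to $\sS^+_{4,n}$.

\begin{thm}\label{bidegree}
$\sS_{a,b;n}$ is rational for all $a,b\geq 3$ and $1\leq n\leq a+b$.
\end{thm}

We do not claim that this bound is optimal for $(a,b)\neq(3,3)$. Nor do we decide whether $\sS_g^+$ is rational for $g=5,6,7$.

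The paper has three further sections. In Section \ref{sec:lag} we describe a spin curve on $Q$ by a Lagrangian subspace $W$ of a symplectic space of dimension $2(a+b)$. In Section \ref{sec:frames} we show that, for $a=b=3$, this amounts to an orthogonal frame in the sum of two $3$-dimensional quadratic spaces. Section \ref{sec:proof} contains the proofs of the theorems.

Here are the main ideas. Without marked points, the key is Proposition \ref{linear}: the equation $D+[\xi,D]=R$, which is linear in $D$, identifies the variety of frames equivariantly with a linear representation. The invariants of this representation can be written down. With marked points, each $p_i$ gives a line in $W$, and we build $W$ one vector at a time. Isotropy is a linear condition on the new vector, and the orthogonal groups reduce its essentially new components to their norms. Once three vectors are chosen, each further step is a purely transcendental extension of the field of invariants. There is room for $\dim W=a+b$ points. The assertion for $n\geq 7$ is a short computation with known divisor classes, together with an extension theorem from \cite{FV}.

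\begin{rem}
A frame projects to two associated sextuples of points in two planes, each plane carrying a conic. The idea of describing $\sS_4^+$ by six points, a conic and association is due to \cite{TZ}. We use no result of that paper, however, and we include the case $n=0$ not only because of the ground field. In Section 4 of the arXiv version of \cite{TZ}, a $\mP^5$-bundle is trivialized by means of the divisor where two of the six points are polar with respect to the conic. This divisor is asserted to cut a hyperplane on each fiber. As far as we can see, it cuts the union of $15$ hyperplanes, one for each pair of points, so we have preferred not to rely on that step.
\end{rem}

\section{Spin curves on a quadric surface}\label{sec:lag}

\subsection{Birational quotients}~

If a linear algebraic group $G$ acts on a geometrically irreducible variety $T$, then $T/G$ denotes a model of $\mQ(T)^G$. By Rosenlicht's theorem its general points correspond to general orbits. We often use that a dominant rational map over $\mQ$ is birational if it is generically injective on points. We need two standard facts. The first is a form of the no-name lemma.

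\begin{lem}\label{noname}
Let $\sE$ be a $G$-linearized vector bundle on a dense open subset of $T$. Assume that the stabilizer of a general point acts trivially on the fiber. Then $\sE$ has a basis of $G$-invariant rational sections. In particular $\sE/G$ is birational to $T/G\times\mA^{\mathrm{rk}\,\sE}$.
\end{lem}

\begin{proof}
After shrinking $T$, there is a smooth geometric quotient $T\to T/G$, and $G\times T\to T\times_{T/G}T$ is smooth and surjective. By assumption the linearization is constant on the fibers of the latter map, so it defines a descent datum. Hence $\sE$ is the pull-back of a vector bundle on $T/G$.
\end{proof}

\begin{lem}[Miyata \cite{Mi}]\label{miyata}
If a group acts on a finite dimensional $\mQ$-vector space by upper triangular matrices, then its field of invariants is purely transcendental over $\mQ$.
\end{lem}

\subsection{The spin curve of a Lagrangian subspace}~

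Fix $a,b\geq 3$ and set $d:=a+b$. Let $(V_1,q_1)$ and $(V_2,q_2)$ be the spaces of dimensions $a$ and $b$ with the standard scalar products, and let $V:=V_1\oplus V_2$. Let $A$ and $B$ be two copies of the standard symplectic plane. Then
\[
M:=(V_1\otimes A)\oplus(V_2\otimes B)
\]
is symplectic of dimension $2d$. A point $p=(x,y)$ of $Q=\mP(A)\times\mP(B)$ is a pair of lines, and it defines a Lagrangian subspace
\[
L_p:=(V_1\otimes x)\oplus(V_2\otimes y).
\]
These are the fibers of $\sL:=V_1\otimes\sO(-1,0)\oplus V_2\otimes\sO(0,-1)$.

Let $G$ be the group $\OO(V_1)\times\OO(V_2)\times\SL(A)\times\SL(B)$ if $a\neq b$. If $a=b$, we extend it by the \emph{swap} $V_1\leftrightarrow V_2$, $A\leftrightarrow B$. The group $G$ acts on $M$, on $Q$, and on the Lagrangian Grassmannian $\LG$ of $M$, which has dimension $\binom{d+1}{2}$.

For $W\in\LG$, the determinant of $\sL\to (M/W)\otimes\sO=W^*\otimes\sO$ is a section of $\sO(a,b)$. Its zero scheme $C_W$ is supported on $\{p\mid W\cap L_p\neq 0\}$. Let $\LG^\circ$ be the open set where $C_W$ is a smooth curve.

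\begin{lem}\label{theta}
For $W\in\LG^\circ$, the spaces $W\cap L_p$ form a line bundle $\sK$ on $C_W$ with $H^0(\sK^{-1})=W^*$. Moreover $\theta_W:=\sK^{-1}(-1,-1)$ is an ineffective theta characteristic.
\end{lem}

\begin{proof}
A determinant has multiplicity at least $r$ where the corank is $r$. So the corank is one along $C_W$, and the cokernel is a line bundle on $C_W$ with fibers $M/(W+L_p)=(W\cap L_p)^*$. This gives
\[
0\to\sL\to W^*\otimes\sO_Q\to\sK^{-1}\to 0.
\]
The bundles $\sL$, $\sL(-1,-1)$ and $\sO(-1,-1)$ have no cohomology. Hence $H^0(\sK^{-1})=W^*$ and $H^0(\theta_W)=0$. Restricting the sequence to $C_W$, we get $\sK\simeq\mathcal{T}or_1(\sK^{-1},\sO_{C_W})\simeq\sK^{-1}(-a,-b)$. Thus $\theta_W^2\simeq\sO_{C_W}(a-2,b-2)\simeq\omega_{C_W}$.
\end{proof}

Write points of $\mP(A)$ and $\mP(B)$ as $(1:x)$ and $(1:y)$. Then $M=V\oplus V$, and $L_p$ is the graph of $\Lambda:=\mathrm{diag}(xI_a,yI_b)$. The Lagrangians transversal to $L_{(\infty,\infty)}$ are the graphs of the symmetric matrices $X$, and $C_W$ has the equation $\det(X-\Lambda)=0$.

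The next result is the analogue on $Q$ of Dixon's theorem on symmetric determinantal representations of plane curves (see \cite[Proposition 4.2]{Be}). The matrix is built from the Szeg\H{o} kernel, as in \cite{BV}.

\begin{prop}\label{dixon}
The map $W\mapsto(C_W,\theta_W)$ is a bijection from the set of $\OO(V_1)\times\OO(V_2)$-orbits in $\LG^\circ$ to the set of smooth curves of bidegree $(a,b)$ with an ineffective theta characteristic.
\end{prop}

\begin{proof}
Take such a pair $(C,\theta)$ and fix an isomorphism $\theta^2\simeq\omega_C$. We may assume that $(\infty,\infty)\notin C$, that $y=\infty$ meets $C$ transversally in $r_1,\dots,r_a$, and that $x=\infty$ meets $C$ transversally in $r_{a+1},\dots,r_d$. As a local parameter at $r_i$ take $z_i=1/y$ for $i\leq a$ and $z_i=-1/x$ for $i>a$. Choose local generators $\sqrt{dz_i}$ of $\theta$.

Since $\theta$ has no cohomology, there is a unique $s_i\in H^0(\theta(r_i))$ with principal part $\sqrt{dz_i}/z_i$. The $s_i$ form a basis of $H^0(\theta(\sum r_i))=H^0(\theta(1,1))$. Comparing poles, we find a constant matrix $X$ with $\Lambda s=Xs$, whose two diagonal blocks are diagonal matrices. Write $s_i(r_j)=c_{ij}\sqrt{dz_j}$ for $i\neq j$. For $i\leq a<j$ we have $X_{ij}=-c_{ij}$ and $X_{ji}=c_{ji}$. The residue theorem for $s_is_j$ gives $c_{ij}+c_{ji}=0$, so $X$ is symmetric.

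Let $W$ be the graph of $X$. The divisor $C_W$ contains $C$ and has the same bidegree, so $C_W=C$. The bundle $\theta(1,1)$ is globally generated, because $\theta(1,1)(-p)$ is the twist of $\theta$ by an effective divisor and so has no $H^1$. As $s$ spans $\sK\subset W\otimes\sO_C\simeq V\otimes\sO_C$, we get $\sK^{-1}\simeq\theta(1,1)$. This proves surjectivity.

Suppose that the graph $W'$ of $X'$ gives the same pair. The coordinates on $W'\simeq V$ give a basis $s'$ of $H^0(\theta(\sum r_i))$ with $\Lambda s'=X's'$. The lines $W'\cap L_{r_i}$ are eigenlines of the diagonal blocks of $X'$, with eigenvalues $x(r_i)$ for $i\leq a$ and $y(r_i)$ for $i>a$. So each block has simple spectrum, and after applying $\OO(V_1)\times\OO(V_2)$ these lines are the coordinate axes. Then $s_i'\in H^0(\theta(r_i))$, say $s_i'=\epsilon_is_i$, and $X'_{ij}=\epsilon_iX_{ij}/\epsilon_j$. By symmetry, $\epsilon_i^2=\epsilon_j^2$ whenever $X_{ij}\neq 0$. Since $\det(X-\Lambda)$ is irreducible, all the $\epsilon_i^2$ are equal. Hence $X'$ is conjugate to $X$ by a diagonal matrix of signs.
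\end{proof}

Every curve has an ineffective theta characteristic, since the theta constants have no common zero. Thus $\LG^\circ\neq\emptyset$, and
\[
I_n:=\{(W,p_1,\dots,p_n)\mid W\in\LG^\circ,\ p_i\in C_W\}
\]
is smooth and irreducible of dimension $\binom{d+1}{2}+n$.

\begin{cor}\label{model}
$\sS_{a,b;n}$ is birational to $I_n/G$.
\end{cor}

\section{Orthogonal frames}\label{sec:frames}

In this section $a=b=3$. Let $K\subset\OO(V)$ be the group generated by $\OO(V_1)\times\OO(V_2)$ and the swap. We show that $\sS_4^+$ is birational to $\so(V)/K$.

\subsection{The space of matrices attached to a frame}~

A \emph{frame} is an unordered set of six mutually orthogonal non-isotropic lines in $V$. Frames form an irreducible variety $\sF$ of dimension $15$. Choose unit vectors $e_i=(u_i,v_i)\in V_1\oplus V_2$ on the lines of a frame. Then
\begin{equation}\label{frame}
\sum u_iu_i^\tp=I,\quad \sum v_iv_i^\tp=I,\quad \sum u_iv_i^\tp=0,\quad
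v_i\cdot v_j=-u_i\cdot u_j\ \ (i\neq j).
\end{equation}
Every non-degenerate $3$-dimensional subspace of $\mC^6$ is the row space of some matrix $(u_1,\dots,u_6)$ of this kind. So for a general frame the $u_i$ lie on no conic, and neither do the $v_i$.

Let $E=V_1\otimes V_2$ be the space of $3\times 3$ matrices with its standard scalar product. We set
\[
P:=\langle u_1v_1^\tp,\dots,u_6v_6^\tp\rangle\subset E,\qquad N:=P^\perp.
\]

\begin{lem}\label{rankone}
For a general frame, $\dim P=5$, and the only matrices of rank one in $P$ are the multiples of the $u_iv_i^\tp$. The space $P$ determines the frame up to the element $(1,-1)\in K$.
\end{lem}

\begin{proof}
Suppose that $t=\sum x_iu_iv_i^\tp$ has rank at most one. Take independent $l_1,l_2\in V_1$ with $l_k^\tp t=0$. The vector $m_k:=\sum x_i(l_k\cdot u_i)e_i$ lies in $V_1$, so $x_i(l_k\cdot u_i)=m_k\cdot u_i$. The quadratic form $l_1m_2-l_2m_1$ therefore vanishes at all $u_i$, and so it is zero. Hence $m_k=cl_k$ for a constant $c$. It follows that $x_i=c$ unless $u_i$ is the common zero of $l_1$ and $l_2$, which happens for at most one $i$. Thus $t$ is a multiple of some $u_iv_i^\tp$, and $\sum u_iv_i^\tp=0$ is the only linear relation.

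In particular $P$ determines the six pairs $([u_i],[v_i])$. The $u_iu_i^\tp$ are independent, so \eqref{frame} determines each $u_i$ up to sign, and likewise each $v_i$. By the uniqueness of the relation, the product of the two signs does not depend on $i$.
\end{proof}

Define alternating maps from $E\times E$ to $\so(V_1)$ and $\so(V_2)$ by
\[
\varphi(s,t):=st^\tp-ts^\tp,\qquad \varphi'(s,t):=s^\tp t-t^\tp s.
\]
Their entries in the positions $(2,3)$, $(3,1)$, $(1,2)$ are $2$-forms on $E$, denoted by $\varphi_k$ and $\varphi'_k$ $(k=1,2,3)$.

\begin{lem}\label{wedge}
If $\dim P=5$, then all $\varphi_k\wedge\varphi'_l$ vanish on $N$.
\end{lem}

\begin{proof}
We first show that $\Psi:=\frac12\sum\varphi_k\wedge\varphi_k$ vanishes on $P$. Put $p_{ij}=u_i\cdot u_j$. For $i\neq j$, the vector $(\varphi_k(u_iv_i^\tp,u_jv_j^\tp))_k$ equals $-p_{ij}\,u_i\times u_j$ by \eqref{frame}. Set $\rho=p_{12}p_{34}$, $\sigma=p_{13}p_{24}$ and $\tau=p_{14}p_{23}$. The value of $\Psi$ on the first four generators of $P$ is
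\[
\rho(\sigma-\tau)-\sigma(\rho-\tau)+\tau(\rho-\sigma)=0,
\]
and the same holds for any four of them.

Next let $t_{kl}$ be the coordinates on $E$, and let $*$ be the Hodge star. We claim that
\begin{equation}\label{star}
\varphi_k\wedge\varphi'_l=\pm *(t_{kl}\wedge\Psi).
\end{equation}
Permuting rows and columns cyclically, we may assume $k=l=1$. Number the coordinates from $1$ to $9$ row by row, and write words for wedge products. Then $\varphi_1=[47]+[58]+[69]$ and $\varphi_1'=[23]+[56]+[89]$, and
\begin{align*}
\varphi_1\wedge\varphi_1'&=[4723]+[4756]+[4789]+[5823]+[6923],\\
t_{11}\wedge\Psi&=[15869]+[12839]+[12536]+[14769]+[14758].
\end{align*}
The wedge product of the $i$-th terms of the two lines is $-[123456789]$ for every $i$. This proves \eqref{star}.

Let $n_1,\dots,n_4$ be a basis of $N$, viewed also as linear forms on $E$. Their common kernel is $P$, so $\Psi\wedge n_1\wedge\dots\wedge n_4=0$. By \eqref{star}, $\varphi_k\wedge\varphi_l'$ vanishes on $(n_1,\dots,n_4)$.
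\end{proof}

\subsection{From frames to Lagrangian subspaces}~

We regard a basis $g_{11},g_{12},g_{21},g_{22}$ of $N$ as a $6\times 6$ block matrix, that is, as a map $g\colon V_2\otimes B\to V_1\otimes A$. Put $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. The graph of $g$ is Lagrangian in $M$ if and only if $g^\tp Jg=-J$, or equivalently $gJg^\tp=-J$.

\begin{prop}\label{basis}
For a general frame, $N$ has a basis $g$ with Lagrangian graph. This basis is unique up to $\SL(A)\times\SL(B)$.
\end{prop}

\begin{proof}
A basis $g$ splits $\bigwedge^2N$ into the two subspaces
\begin{align*}
\Sigma&=\langle g_{11}\wedge g_{12},\ g_{21}\wedge g_{22},\ g_{11}\wedge g_{22}-g_{12}\wedge g_{21}\rangle\simeq S^2A,\\
\Sigma'&=\langle g_{11}\wedge g_{21},\ g_{12}\wedge g_{22},\ g_{11}\wedge g_{22}+g_{12}\wedge g_{21}\rangle\simeq S^2B.
\end{align*}
They are spanned by the two rulings of a smooth quadric in $\mP(N)$. By the Klein correspondence, every splitting of $\bigwedge^2N$ into two $3$-dimensional subspaces orthogonal for the wedge product arises in this way, from a basis unique up to $\GL(A)\times\GL(B)$. Block multiplication shows that $\varphi(\Sigma)=0$ and $\varphi'(\Sigma')=0$ if and only if
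\begin{equation}\label{hh}
gJg^\tp=\begin{pmatrix}0&h\\-h&0\end{pmatrix},\qquad
g^\tp Jg=\begin{pmatrix}0&h'\\-h'&0\end{pmatrix}
\end{equation}
for some symmetric matrices $h$ and $h'$.

Consider the following open condition on a frame:
\begin{enumerate}[(a)]
\item $\dim P=5$, and $(\varphi,\varphi')\colon\bigwedge^2N\to\so(V_1)\oplus\so(V_2)$ is bijective.
\end{enumerate}
Under (a), the kernels of $\varphi$ and $\varphi'$ on $\bigwedge^2N$ are complementary, and they are orthogonal by Lemma \ref{wedge}. So there is a basis $g$ satisfying \eqref{hh}, unique up to $\GL(A)\times\GL(B)$. A second open condition is:
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item the matrix $g$ is invertible.
\end{enumerate}

\noindent{\bf Step 1.} We exhibit a frame satisfying (a) and (b).

The group $\mathfrak{A}_5$ acts by signed permutations on the six diagonals of the icosahedron, and hence on $\mR^6$. This representation is the orthogonal sum of the two irreducible representations of dimension $3$. Take these as $V_1$ and $V_2$, and take the coordinate axes as the frame. Then $E$ is the sum of irreducible representations of dimensions $5$ and $4$. The six generators of $P$ are permuted and have sum zero, so $P$ is the first summand and $N$ is the second. We have $\bigwedge^2N\simeq V_1\oplus V_2$ and $\so(V_i)\simeq V_i$. By Schur's lemma, (a) holds if neither $\varphi$ nor $\varphi'$ vanishes on $N$.

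An outer automorphism of $\mathfrak{A}_5$ is realized by a signed permutation exchanging $V_1$ and $V_2$. So if one of the two maps vanishes, both do. In that case the real symmetric matrices $\left(\begin{smallmatrix}0&t\\t^\tp&0\end{smallmatrix}\right)$, $t\in N_\mR$, commute. Their non-zero simultaneous eigenvalues come in at most three opposite pairs, whence $\dim N\leq 3$. This contradiction proves (a).

The splitting of $\bigwedge^2N$ is invariant. Hence the binary icosahedral group acts on $A$ and $B$, by its two irreducible representations of dimension $2$, so that $g$ is equivariant. Since $S^2A\simeq\ker\varphi\simeq V_2\not\simeq V_1$, the product $V_1\otimes A$ is the irreducible representation of dimension $6$. As $g\neq0$, we obtain (b).

\smallskip
\noindent{\bf Step 2.} For a general frame, we show that $h=h'=cI$ for some $c$.

Computing $gJg^\tp Jg$ in two ways from \eqref{hh}, we find $hn=nh'$ for all $n\in N$. Dually, $ht-th'\in P$ for all $t\in E$. By Lemma \ref{rankone}, $P$ contains no $2$-dimensional space of matrices of rank at most one.

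Take $u\neq 0$ with $hu=cu$. Then $u((c-h')v)^\tp\in P$ for all $v$, so $c-h'$ has rank at most one. For $v$ in its kernel and any $u'$ we have $((h-c)u')v^\tp\in P$, so $h=cI$. Now every $u$ is an eigenvector, and the first inclusion gives $h'=cI$.

By (b), $c\neq0$, and we can rescale $g$ so that $c=-1$. Two bases with Lagrangian graphs differ by an element of $\GL(A)\times\GL(B)$ which preserves $c$. Such an element acts on $g$ as an element of $\SL(A)\times\SL(B)$.
\end{proof}

\begin{cor}\label{framemodel}
$\sS_4^+$ is birational to $\sF/K$.
\end{cor}

\begin{proof}
The pairs of a general frame and a basis $g$ as in Proposition \ref{basis} form an irreducible variety of dimension $15+6=21$, defined over $\mQ$. The graph of $g$ determines $N$. By Lemma \ref{rankone}, the map from this variety to $\LG$ has finite fibers, so it is dominant.

The correspondence is compatible with $\OO(V_1)\times\OO(V_2)$. It is also compatible with the swap, which replaces $g$ by $g^{-1}=Jg^\tp J$ and $N$ by $N^\tp$. By Lemma \ref{rankone} and Proposition \ref{basis}, it gives a bijection between general $K$-orbits in $\sF$ and general $G$-orbits in $\LG$. We conclude by Corollary \ref{model}.
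\end{proof}

\subsection{$\sF$ is equivariantly birational to $\so(V)$}~

The variety $\sF$ is open in the variety of polar simplices, which is rational over $\mC$ by \cite{RS}. We need a parameterization that respects $K$.

\begin{prop}\label{linear}
There is a $K$-equivariant birational map $\sF\dashrightarrow\so(V)$.
\end{prop}

\begin{proof}
Let $R$ be the operator equal to $1$ on $V_1$ and to $-1$ on $V_2$. For a frame, put $R_{ij}=e_i\cdot Re_j$. The numbers $R_{ii}$ are distinct for a general frame. Indeed, rotate the $k$-th basis vectors of $V_1$ and $V_2$ in their common plane by an angle $\gamma_k$; the resulting numbers are $\pm\cos2\gamma_k$ $(k=1,2,3)$.

Define a symmetric operator $D$ and a skew operator $\xi$ by their matrices in the basis $(e_i)$:
\[
D=\mathrm{diag}(R_{11},\dots,R_{66}),\qquad \xi_{ii}=0,\qquad \xi_{ij}=\frac{R_{ij}}{R_{jj}-R_{ii}}\quad(i\neq j).
\]
These operators do not depend on the order or the signs of the $e_i$, and
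\begin{equation}\label{key}
D+[\xi,D]=R.
\end{equation}
Elements of $K$ conjugate $R$ to $\pm R$, and $\xi$ is unchanged when $R$ is replaced by $-R$. So the map sending a frame to $\xi$ is $K$-equivariant. It is defined over $\mQ$.

For a real frame, $\mathrm{ad}\,\xi$ has purely imaginary eigenvalues. Hence $1+\mathrm{ad}\,\xi$ is invertible for a general frame. Then $\xi$ determines $D$ by \eqref{key}, and the frame consists of the eigenlines of $D$. The map is thus generically injective, and both sides have dimension $15$.
\end{proof}

\section{The rationality proof}\label{sec:proof}

\subsection{Rationality of $\sS_4^+$ over $\mQ$}~

\begin{thm}\label{unpointed}
$\sS_4^+$ is rational.
\end{thm}

\begin{proof}
By Corollary \ref{framemodel} and Proposition \ref{linear}, we have to compute the invariants of $K$ on $\so(V)=\so(V_1)\oplus\so(V_2)\oplus E$. Using the cross product, write an element as $(y,y',t)\in V_1\oplus V_2\oplus E$. An element $(k,k')\in\OO(V_1)\times\OO(V_2)$ sends it to
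\[
(\det(k)\,ky,\ \det(k')\,k'y',\ ktk'^\tp),
\]
and the swap sends it to $(y',y,-t^\tp)$.

Diagonalizing $tt^\tp$, we can bring a general $t$ to the form $\mathrm{diag}(t_1,t_2,t_3)$, with the $t_i^2$ distinct and non-zero. The elements of $K$ which keep such a matrix diagonal form a finite group $\Gamma$. It is generated by the group $\Gamma_0$ of pairs of diagonal sign matrices, the simultaneous permutations $\mathfrak{S}_3$, and the swap. So the field of invariants is $\mQ(y_i,y_i',t_i)^\Gamma$.

Replace $t_i$ by $\tau_i:=t_iy_iy_i'$. The group $\Gamma_0$ acts by even sign changes on $y$, by even sign changes on $y'$, and by $\pm1$ on $\tau$, independently. Its field of invariants is generated by
\[
\eta_i=\frac{y_jy_k}{y_i},\qquad \eta'_i=\frac{y'_jy'_k}{y'_i},\qquad c_i=\tau_i(\tau_1+\tau_2+\tau_3),
\]
where $\{i,j,k\}=\{1,2,3\}$. The group $\mathfrak{S}_3$ permutes the $c_i$, and it acts on $\eta$ and $\eta'$ by the permutation representation twisted by the sign. The swap fixes the $c_i$ and exchanges $\eta$ and $\eta'$. Put
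\[
w_m^\pm:=\prod_{i<j}(c_i-c_j)\cdot\sum_i c_i^m(\eta_i\pm\eta_i')\qquad(m=0,1,2).
\]
These functions are $\mathfrak{S}_3$-invariant, and $\mQ(\eta,\eta',c)=\mQ(w^+,w^-,c)$. Hence the field of $\Gamma$-invariants is generated by the three elementary symmetric functions of the $c_i$ together with
\[
w_0^+,\quad w_1^+,\quad w_2^+,\quad (w_0^-)^2,\quad w_1^-/w_0^-,\quad w_2^-/w_0^-.
\]
These are nine generators for a field of transcendence degree nine.
\end{proof}

\subsection{The first three vectors of $W$}~

We return to arbitrary $a,b\geq3$ and fix $1\leq n\leq d=a+b$. The \emph{envelope} of a subspace of $M$ is the smallest subspace of the form $(U_1\otimes A)\oplus(U_2\otimes B)$, $U_i\subset V_i$, containing it. For a point of $I_n$ we put $W_1:=W\cap L_{p_1}$.

Suppose that a rational map $I_n\dashrightarrow T$ remembers the points $p_1,\dots,p_{\min(j,n)}$ and a $j$-dimensional subspace $W_j\subset W$. The Lagrangians containing $W_j$ form a variety of dimension $\binom{d-j+1}{2}$, and each remaining point moves on a curve. Hence
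\begin{equation}\label{bound}
\dim(\text{image of }I_n)\ \geq\ \ell_j:=\binom{d+1}{2}-\binom{d-j+1}{2}+\min(j,n).
\end{equation}

\begin{defn}
Let $3\leq j\leq d$. A \emph{$j$-th stage} is a dominant $G$-equivariant rational map $I_n\dashrightarrow T_j$ to a $G$-variety of dimension $\ell_j$, such that the following holds for a general point of $T_j$.
\begin{enumerate}[$(1)$]
\item It determines, rationally and equivariantly, the points $p_i$ with $i\leq\min(j,n)$ and subspaces $W_1\subset W_j\subset W$ with $\dim W_j=j$. If $j\leq n$, then $W_j$ is spanned by the lines $W\cap L_{p_i}$, $i\leq j$.
\item In the envelope $\widehat W_j=(U_1\otimes A)\oplus(U_2\otimes B)$, the spaces $U_1$ and $U_2$ are non-degenerate of dimensions $\min(j,a)$ and $\min(j,b)$.
\item Its stabilizer consists exactly of the elements of $G$ which act trivially on $Q$ and by $\pm1$ on $\widehat W_j$.
\end{enumerate}
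\end{defn}

\begin{prop}\label{third}
There is a third stage with $T_3/G$ rational.
\end{prop}

\begin{proof}
Put $\nu=\min(n,3)$. According as $\nu=1,2,3$, consider the divisor
\[
Z=3p_1,\qquad 2p_1+p_2,\qquad p_1+p_2+p_3
\]
on $C_W$. We record $Z\subset Q$ with its marked points, and the line subbundle $\sK|_Z\subset\sL|_Z$. Let $W_3$ be the span of $Z$ under $C_W\to\mP(W)$.

\smallskip
\noindent{\bf Step 1.} We describe these data.

Let $Z_0\subset\mP^1$ be defined by $s^3$, $s^2(s-1)$ or $s(s-1)(s+1)$ respectively, with the first $\nu$ of the points $0,1,-1$ marked. Place it on the diagonal of $Q$. For a general point of $I_n$, both projections embed $Z$ in $\mP^1$. The group $\PGL_2$ acts simply transitively on the embeddings of $Z_0$ in $\mP^1$. So $Z$ lies in the $G$-orbit of $Z_0$, which has dimension $3+\nu$.

Assume that $Z=Z_0$ and put $U:=H^0(Z_0,\sO_{\mP^1}(-1))^*$. This is a free module of rank one over $\sO_{Z_0}$. A generator of $\sK|_Z$ is a pair of linear maps $u\colon U\to V_1$, $v\colon U\to V_2$, defined up to a common unit of $\sO_{Z_0}$. With $w=(u,v)$, we have
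\[
W_3=\{(w(\lambda),w(s\lambda))\mid\lambda\in U\}\subset V\oplus V.
\]
Its envelope is given by the images of $u$ and $v$. Put $q_\pm:=u^*q_1\pm v^*q_2$. Then $W_3$ is isotropic if and only if
\begin{equation}\label{selfadj}
q_+(s\lambda,\lambda')=q_+(\lambda,s\lambda')\qquad\text{for all }\lambda,\lambda'\in U.
\end{equation}
The bilinear forms satisfying \eqref{selfadj} are the linear forms on $U\otimes_{\sO_{Z_0}}U$. They are symmetric, they form a space of dimension $3$, and the general one is non-degenerate. Let $\sV$ be the $9$-dimensional vector space of pairs of symmetric forms $(q_+,q_-)$ satisfying \eqref{selfadj}.

\smallskip
\noindent{\bf Step 2.} For a general point of $I_n$, the forms $u^*q_1$ and $v^*q_2$ are non-degenerate.

The projection $\sK\to V_1\otimes\sO(-1,0)$ gives a map $V_1^*\to H^0(\sK^{-1}(-1,0))$, which we claim is injective. If $e\in V_1\simeq V_1^*$ is in the kernel, then $e\otimes A$ is orthogonal to all fibers of $\sK$. These span $W$ by Lemma \ref{theta}, so $e\otimes A\subset W$. Since $W\cap L_p=0$ for a general $p$, we get $e=0$.

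In characteristic zero, a general divisor of the shape of $Z$ imposes independent conditions on a space of sections of dimension $a\geq3$. Hence $u$ is injective, and so is $v$.

The smooth variety $I_n$ has real points, because a real symmetric matrix $X$ has a real eigenvalue $x$, and then $(x,x)\in C_W$. So the real points are Zariski dense. At a real point the envelope of $W_3$ is real, and $q_1$, $q_2$ are positive definite. This proves the assertion.

\smallskip
\noindent{\bf Step 3.} We define $T_3$ and show that $T_3/G$ is rational.

Let $T_3$ consist of the $G$-translates of the data $(Z_0,[u,v])$ which satisfy \eqref{selfadj} and have $u^*q_1$, $v^*q_2$ non-degenerate. These pairs $(u,v)$ map smoothly onto an open subset of $\sV$. By Witt's theorem the fibers are $\OO(V_1)\times\OO(V_2)$-orbits, of dimension $3d-12$. The units form a group of dimension $3$ acting freely. Hence $G$ permutes the components of $T_3$ transitively, and
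\[
\dim T_3=9+(3d-12)-3+(3+\nu)=\ell_3.
\]
By \eqref{bound}, $I_n\dashrightarrow T_3$ is dominant. Conditions (1) and (2) hold by construction.

Let $\Pi\subset\SL_2$ be the subgroup fixing the marked points of $Z_0$. It is a Borel subgroup, a split torus, or $\{\pm1\}$. The stabilizer of the marked scheme $Z_0$ in $G$ is generated by $\OO(V_1)\times\OO(V_2)$, the center of $\SL(A)\times\SL(B)$, the diagonal copy of $\Pi$, and the swap if $a=b$.

Let $H_0\subset\GL(U)$ be generated by $\Pi$ and the units. It is connected, and it preserves the full flag of $U$ given by a chain of subschemes $\{p_1\}\subset Z'\subset Z_0$. Let $H=H_0$ if $a\neq b$. If $a=b$, let $H$ be the product of $H_0$ with the involution $(q_+,q_-)\mapsto(q_+,-q_-)$. Then $T_3/G$ is birational to $\sV/H$. The group $H(\mQ)$ is dense in $H$ and is triangular on $\sV$ in a suitable basis. So $\sV/H$ is rational by Lemma \ref{miyata}.

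\smallskip
\noindent{\bf Step 4.} We check condition (3).

An element $\gamma\in G$ fixing a general $(Z_0,[u,v])$ gives an element $h\in H$ fixing $(q_+,q_-)$. The operator $S=q_+^{-1}q_-$ is a general $q_+$-self-adjoint operator. It is not conjugate to $-S$, so $\gamma$ does not involve the swap. Thus $h\in H_0$ is an isometry of $q_+$ commuting with $S$.

The line of the flag is an eigenline of $h$. Since $S$ is general, this line generates $U$ under $S$. Hence $h=\pm1$. The component of $\gamma$ in $\Pi$ acts on $\sO_{Z_0}\subset\mathrm{End}(U)$ through conjugation by $h$, so it is the identity on $Z_0$ and equals $\pm1$. Therefore $\gamma$ acts trivially on $Q$ and multiplies $(u,v)$ by $\pm1$, so it acts by $\pm1$ on $\widehat W_3$. The converse inclusion is clear.
\end{proof}

\subsection{Adding one vector}~

\begin{prop}\label{step}
Let $3\leq j<d$ and let $T_j$ be a $j$-th stage. Then there is a $(j+1)$-th stage such that $T_{j+1}/G$ is birational to the product of $T_j/G$ with an affine space.
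\end{prop}

\begin{proof}
By (2), $M=\widehat W_j\oplus\widehat W_j^\perp$. Every $L_p$ splits accordingly into Lagrangian subspaces
\[
L_p'=(U_1\otimes x)\oplus(U_2\otimes y),\qquad L_p''=(U_1^\perp\otimes x)\oplus(U_2^\perp\otimes y).
\]
Put $m:=\dim L_p'=\min(j,a)+\min(j,b)$. Since $j<d$, we have $m>j$. We write $T'$ for the base over which the new vector is chosen.

\smallskip
\noindent{\bf Case 1.} $j<n$.

Put $T':=T_j\times Q$. Write $p_i=(x_i,y_i)$. The complement in $Q$ of the two lines through $p_2$ is the vector space $\Hom(x_1,x_2)\oplus\Hom(y_1,y_2)$. By (3) and Lemma \ref{noname}, $T'/G$ is birational to $T_j/G\times\mA^2$.

Over the open subset of $T'$ where $L_p\cap W_j=0$, let $T_{j+1}$ be the projective bundle with fiber $\mP(L_p\cap W_j^\perp)\simeq\mP^{d-j-1}$. Its dimension is $\ell_j+d-j+1=\ell_{j+1}$. The lines $W\cap L_p$, $p\in C_W$, span $W$, so $L_{p_{j+1}}\cap W_j=0$ at a general point of $I_n$. Hence the point $p_{j+1}$ and the line $W\cap L_{p_{j+1}}$ define a map $I_n\dashrightarrow T_{j+1}$. It is dominant by \eqref{bound}.

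We have $L_p\cap W_j^\perp=\sE\oplus L_p''$, where $\sE:=L_p'\cap W_j^\perp$ has rank $m-j>0$. By (3) and Lemma \ref{noname}, the bundle $\Hom(W_1,\sE)$ on $T'$ has an invariant rational basis $t,\epsilon_1,\dots,\epsilon_r$. A general line in $L_p\cap W_j^\perp$ is the image of a unique map of the form
\begin{equation}\label{newvector}
t+\sum_{k=1}^r c_k\epsilon_k+z,\qquad c\in\mA^r,\quad z\in\Hom(W_1,L_p'').
\end{equation}

\smallskip
\noindent{\bf Case 2.} $j\geq n$.

Put $T':=T_j$ and $p:=p_1$. We have $W_j^\perp/W_j=F\oplus\widehat W_j^\perp$, where $F:=(\widehat W_j\cap W_j^\perp)/W_j$ is symplectic of dimension $2(m-j)>0$. The image $\sE$ of $L_p'\cap W_j^\perp$ in $F$ is Lagrangian. By (3) and Lemma \ref{noname}, we can choose an invariant rational basis $\epsilon_1,\dots,\epsilon_r$ of $\Hom(W_1,\sE)$, and an invariant rational section $t$ of $\Hom(W_1,F)$ outside their span.

Since $\dim T_j=\ell_j$, a general fiber of $I_n\dashrightarrow T_j$ is dense in the Lagrangian Grassmannian of $W_j^\perp/W_j$. So in general $W/W_j$ is complementary to the Lagrangian $\sE\oplus L_p''$. Then exactly one map of the form \eqref{newvector} has its image in $W/W_j$. Let $T_{j+1}$ be the bundle of the pairs $(c,z)$ over $T'$. Its dimension is $\ell_j+d-j=\ell_{j+1}$, and the map $I_n\dashrightarrow T_{j+1}$ just defined is dominant by \eqref{bound}.

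\smallskip
In both cases, $T_{j+1}$ is equivariantly birational to the bundle $\mA^r\times\Hom(W_1,L_p'')$ over $T'$, with trivial action on $\mA^r$. The space $W_{j+1}$ is obtained from $W_j$ by adding the image of \eqref{newvector}. Thus (1) holds.

Write $z=(z_1,z_2)$, where
\[
z_1\in U_1^\perp\otimes x\otimes W_1^{-1},\qquad z_2\in U_2^\perp\otimes y\otimes W_1^{-1}.
\]
The envelope of $W_{j+1}$ is obtained by adjoining the direction of $z_i$ to $U_i$. This direction is in general non-isotropic if $U_i^\perp\neq0$, so (2) holds. An element which is trivial on $Q$ and acts on $\widehat W_j$ by a sign fixes $z$ if and only if it acts on $\widehat W_{j+1}$ by the same sign. So (3) holds.

Finally, the pair of norms $(q_1(z_1),q_2(z_2))$ lies in the $G$-linearized bundle
\[
\sN:=(x^{\otimes2}\oplus y^{\otimes2})\otimes W_1^{-2}
\]
on $T'$, where we omit the $i$-th summand if $U_i^\perp=0$. This gives a dominant equivariant map $T_{j+1}\dashrightarrow\mA^r\times\sN$. By (3), the subgroup $\OO(U_1^\perp)\times\OO(U_2^\perp)$ of $G$ fixes the point of $T'$. By Witt's theorem it is transitive on the $z$ with given non-zero norms. Hence $T_{j+1}/G$ is birational to $\mA^r\times\sN/G$. The general stabilizer acts trivially on $\sN$ by (3), and Lemma \ref{noname} completes the proof.
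\end{proof}

\begin{proof}[Proof of Theorem \ref{bidegree}]
By Propositions \ref{third} and \ref{step}, there is a $d$-th stage with $T_d/G$ rational. Since $W_d=W$ and $n\leq d$, the map $I_n\dashrightarrow T_d$ is generically injective, hence birational. We conclude by Corollary \ref{model}.
\end{proof}

\subsection{Seven marked points}~

We use Cornalba's compactification $\overline{\sS}^+_{4,n}$. We denote by $\lambda,\delta_0,\delta_1,\delta_2$ the usual classes on $\overline{\sM}_4$, and by $\psi_i$, $\delta_{0:S}$ the usual classes on $\overline{\sM}_{4,n}$. Pull-backs are denoted by the same letters. On $\overline{\sS}_4^+$ we have $\delta_0=\alpha_0+2\beta_0$, and the map to $\overline{\sM}_4$ is ramified along $\beta_0$. For $\mQ$-divisor classes, $D\geq D'$ means that $D-D'$ is effective. We quote the following results.

\begin{enumerate}[(i)]
\item For $g\geq4$, pluricanonical forms on the smooth locus of $\overline{\sS}^+_{g,n}$ extend to every resolution (\cite{FV}, building on \cite{Lu}).
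\item The formula for $K_{\overline{\sM}_{4,n}}$ in \cite{Lo} and the Hurwitz formula give
\[
K_{\overline{\sS}^+_{4,n}}\geq13\lambda-2\delta_0-3\delta_1-2\delta_2+\beta_0+\sum\psi_i-2\sum\delta_{0:S}.
\]
\item The theta-null divisor on $\overline{\sS}_4^+$ gives $4\lambda-\alpha_0\geq0$ \cite{Fa}.
\item The Petri divisor on $\overline{\sM}_4$ has class $34\lambda-4\delta_0-14\delta_1-18\delta_2$ \cite{EH}.
\item The divisor $\{h^0(p_1+\dots+p_4)\geq2\}$ on $\overline{\sM}_{4,4}$ gives, by \cite{Lo},
\[
-\lambda+\sum\psi_i-\sum\binom{|S|+1}{2}\delta_{0:S}\geq0.
\]
\end{enumerate}

\begin{prop}\label{seven}
$\sS^+_{4,n}$ is not uniruled for $n\geq7$.
\end{prop}

\begin{proof}
Pull back (v) by the map $\overline{\sM}_{4,7}\to\overline{\sM}_{4,4}$ which keeps a set $T$ of four points. The coefficient of $-\delta_{0:S}$ becomes $\binom{|S\cap T|+1}{2}\geq|S\cap T|$. Each index lies in $20$ of the $35$ sets $T$. Summing over $T$, dividing by $20$, and using $|S|\geq2$, we get
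\[
\sum\psi_i-2\sum\delta_{0:S}\geq\tfrac74\lambda.
\]
Together with (ii), (iii) and (iv), this gives
\begin{align*}
K_{\overline{\sS}^+_{4,7}}&\geq\tfrac{59}{4}\lambda-2\delta_0+\beta_0-3\delta_1-2\delta_2\\
&=\tfrac12(4\lambda-\alpha_0)+\tfrac38(34\lambda-4\delta_0-14\delta_1-18\delta_2)+\tfrac94\delta_1+\tfrac{19}{4}\delta_2\geq0.
\end{align*}
By (i), a resolution of $\overline{\sS}^+_{4,7}$ has a non-zero pluricanonical form, so it is not uniruled. For $n>7$, a general fiber of $\sS^+_{4,n}\to\sS^+_{4,7}$ is open in $C^{n-7}$, which contains no rational curve. Hence $\sS^+_{4,n}$ is not uniruled either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $n=0$ is Theorem \ref{unpointed}. The cases $1\leq n\leq6$ are Theorem \ref{bidegree} with $a=b=3$. The last assertion is Proposition \ref{seven}.
\end{proof}

\end{document}
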